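# High-Order Harmonic Generation in Disordered Solids to All Orders in the Lattice Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the harmonic current of noninteracting electrons driven by a laser through a lattice of randomly displaced ions. Chinzei and Ikeda obtained its coherent and incoherent parts to second order in the potential strength $U$. We first bound the error of their formula in any dimension. For a strong field $E_0$ of generic polarization, the expansion parameter is $U/\sqrt{E_0}$ up to a logarithm, so the formula remains accurate for gaps far above the photon energy. We then solve the one-dimensional model in the strong-field limit at arbitrary fixed $U/\sqrt{E_0}$, where second order no longer suffices. The electrons receive one phase kick per half cycle, and the disorder average can be performed exactly to all orders. The coherent part forms plateaus with cutoffs linear in $E_0$, whose amplitudes we give explicitly with an error bound. The incoherent part falls below the plateau height beyond orders proportional to $\sqrt{E_0}$. The Debye-Waller factor of the electron density is replaced by a product over ions, which for a strong potential decays at much smaller displacements.

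## I. Introduction

High-order harmonic generation (HHG) has been observed in crystals [2] and in amorphous solids [3]. Recent experiments on silicon show that high orders are quenched by amorphization [4] and weakened by thermal displacements of the ions [5]. A theory of these effects has to treat the field, the lattice potential, and the disorder together.

Such a treatment has mostly been numerical, using disordered chains [6–8] or supercells with displaced ions [9]. Analytical theories that are nonperturbative in the potential, such as the Wannier-Stark and adiabatic approaches [10,11], assume a periodic crystal.

For randomly displaced ions, Chinzei and Ikeda [1] derived the high-harmonic current (HHC) at arbitrary field and to second order in the potential. It has a coherent part, damped by a Debye-Waller factor, and an incoherent part that survives at infinite disorder. Related Born-level formulas are known for plasmas [12]. Reference [1] gives no error estimate and restricts itself to gaps below the photon energy. To our knowledge, no controlled analytical result beyond second order exists for this problem.

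In this paper we obtain two such results. The first bounds the remainder of the second-order formula and identifies its expansion parameter. The second gives the strong-field HHC in one dimension to all orders in that parameter, for any disorder strength.

Several ingredients are known. The linear cutoff appears in a classical model of electrons quivering through a lattice [13]. The picture of a shaken lattice as a kicked system comes from atom optics [14]. The density produced by one periodic phase grating is described by Talbot coefficients [15], and successive kicks are commonly summed along paths in Fourier space [16]. What we add is a reduction with error bounds for a Fermi sea in an unbounded random potential, the exact disorder average, and the resulting harmonic spectrum.

Section II formulates the problem, Sec. III presents the results, and Secs. IV and V discuss and summarize them. The estimates are proved in Appendices A–D.

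## II. Formulation of the problem

### A. Model

We use the model of Ref. [1] and set $\hbar=m=\Omega=1$, where $\Omega$ is the laser frequency. In $d$ dimensions the potential is

$$V(x)=Uv(x),\qquad v(x)=\sum_a u(x-r_a),\qquad r_a=R_a+\delta_a. \tag{1}$$

Here $u$ is a real Schwartz function with $\int u=0$, and the $R_a$ form a Bravais lattice with cell volume $v_c$. The $\delta_a$ are independent centered Gaussians with variance $\sigma^2$ per component. We include the fully amorphous case $\sigma=\infty$.

The field enters through the quiver amplitude $\boldsymbol\alpha$, of length $\alpha=|e|E_0$. We work in a periodic box $\Lambda$, commensurate with the lattice, of linear size $L\ge2+2\alpha$. Single-ion functions are periodized in $\Lambda$. All estimates are uniform in $L$, so they survive the thermodynamic limit.

We write $\mathbb E$ for the disorder average and $\langle f\rangle=\mathbb E\,|\Lambda|^{-1}\int_\Lambda f\,dx$. Split $v=\bar v+\delta v$, where $\bar v=\mathbb Ev=\sum_Bv_Be^{iB\cdot x}$ and $B$ runs over reciprocal vectors. With $\hat u(q)=\int e^{-iq\cdot x}u\,dx$, the Fourier coefficients obey

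$$v_B=\frac{\hat u(B)}{v_c}e^{-\sigma^2B^2/2},\qquad \mathbb E|\delta v_q|^2=\frac{|\hat u(q)|^2}{v_c|\Lambda|}\left(1-e^{-\sigma^2q^2}\right). \tag{2}$$

The Kramers-Henneberger translation [17] leaves $p$ unchanged and turns the velocity-gauge Hamiltonian into

$$H(t)=\frac{p^2}{2}+V(x+\xi(t)),\qquad \xi(t)=\boldsymbol\alpha\cos t. \tag{3}$$

### B. Resummation of the Floquet-Keldysh series

The bare Green functions of Ref. [1] correspond to the self-energies $\Sigma^R=-i\eta$ and $\Sigma^<=2i\eta\,n(p)$. We take $0\le n_k\le1$ even and compactly supported, as for a Fermi sea.

The Dyson equation gives $G^<=G^R\Sigma^<G^A$, with $G^R(t,s)=-i\theta(t-s)e^{-\eta(t-s)}\mathcal U(t,s)$ and $\mathcal U$ the propagator of Eq. (3). With $\gamma=2\eta>0$, the density matrix to all orders in $U$ is therefore

$$\varrho(t)=\gamma\int_{-\infty}^t ds\,e^{-\gamma(t-s)}XX^\dagger,\qquad X=\mathcal U(t,s)\sqrt{n(p)}. \tag{4}$$

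We denote the density by $\rho(x,t)=\langle x|\varrho(t)|x\rangle$ and set $\rho_B(t)=\langle e^{iB\cdot x}\rho\rangle$. We also define $\tilde n(y)=|\Lambda|^{-1}\sum_kn_ke^{ik\cdot y}$, so that the mean density is $\rho_0=\tilde n(0)$.

### C. Coherent and incoherent currents

The paramagnetic current is $j=e\,\mathbb E\,\mathrm{Tr}(p\varrho)/|\Lambda|$. Differentiating Eq. (4) gives $\dot j+\gamma j=eF$, where $F$ is the mean force density. For the harmonics $j_n=\int_0^{2\pi}e^{int}j\,dt/2\pi$ this reads

$$j_n=\frac{eF_n}{\gamma-in},\qquad F(t)=-U\langle\nabla v(x+\xi(t))\,\rho(x,t)\rangle. \tag{5}$$

The splitting of $v$ gives an exact decomposition $F=F^{\rm C}+F^{\rm IC}$, with

$$F^{\rm C}=-iU\sum_BB\,v_B\,e^{iB\cdot\xi(t)}\rho_B(t),\qquad F^{\rm IC}=-U\langle\nabla\delta v(x+\xi(t))\,\rho\rangle. \tag{6}$$

To first order in $U$, the coefficient of $e^{iq\cdot x}$ in $\rho$ is
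$$-2Uv_q\int_0^\infty d\tau\,e^{-\gamma\tau}\sin(q^2\tau/2)\,\tilde n(q\tau)\,e^{iq\cdot\xi(t-\tau)}.$$
Hence

$$F^{(2)}=-2U^2\sum_qq\,\mathbb E|v_q|^2\int_0^\infty d\tau\,e^{-\gamma\tau}\sin\frac{q^2\tau}{2}\,\tilde n(q\tau)\sin\{q\cdot[\xi(t)-\xi(t-\tau)]\}. \tag{7}$$

This is the main result of Ref. [1], written in the time domain. Its coherent and incoherent parts come from the two contributions in Eq. (2). Thus Eq. (6) extends that decomposition to all orders.

## III. Analysis of high-order harmonic currents

Below, $\epsilon>0$ is arbitrary. Constants $C$ may depend on $\epsilon$, $u$, the lattice, the polarization direction, $n_k$, $\gamma$, and the number $\lambda_0$ introduced in Sec. III B. They are independent of $U$, $\alpha$, $\sigma$, $L$, and $t$.

### A. Error of the second-order formula

We call the polarization generic if $|B\cdot\boldsymbol\alpha|\ge c\,\alpha|B|^{-d}$ for some $c>0$ and all $B\ne0$. This always holds for $d=1$, and it holds for almost every direction for $d\ge2$. For generic polarization we define

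$$\varphi=|U|\sqrt{\frac{\ln(2+\alpha)}{1+\alpha}}, \tag{8}$$

and otherwise we set $\varphi=|U|$.

**Result 1.** *In any dimension, at any field and any disorder, $\varphi\le1$ implies*

$$\sup_t|F(t)-F^{(2)}(t)|\le C\,|U|(1+|U|)^\epsilon\,\varphi^2. \tag{9}$$

*The same bound holds for the coherent and incoherent parts separately.*

The proof is in Appendix B. At fixed field the error is $O(U^3)$. At large $\alpha$, stationary phase in $\tau$ shows that the coherent part of Eq. (7) scales as $U^2\alpha^{-1/2}$, while the error is $O(|U|^3\alpha^{-1+\epsilon})$. The second-order formula is thus asymptotically exact for every fixed $U$, including gaps much larger than the photon energy. The bound ceases to be useful when $U$ approaches $\sqrt\alpha$, and we turn to that regime next.

### B. Strong-field solution

Let $d=1$, with lattice constant $a_0$, and put
$$U=\lambda\sqrt\alpha,\qquad|\lambda|\le\lambda_0,\qquad\alpha\ge2,$$
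where $\lambda_0$ is arbitrary.

In Eq. (3) the potential sweeps rapidly past the electrons, except near the turning times $t=j\pi$. This suggests a comparison with a kicked dynamics, in which the electrons move freely and are multiplied by $e^{-iW_j(x)}$ at $t=j\pi$. The kick is

$$W_j(x)=\lambda\sum_aw_j(x-r_a),\qquad w_j(x)=\int_{-\infty}^\infty u\big(x+(-1)^j(\alpha-\zeta^2/2)\big)\,d\zeta. \tag{10}$$

Since $\int u=0$, the function $w_j$ decays at least as $|x|^{-3/2}$.

Let $X^*$ and $\rho^*$ be defined by Eq. (4) with the kicked propagator. Let $F^{*\rm C}$ and $F^{*\rm IC}$ be given by Eq. (6) with $\rho^*$ in place of $\rho$.

**Result 2.** *The following statements hold for every $\sigma\in[0,\infty]$.*

*(a) The kicked density determines both forces, whose natural scale is $U\sim\sqrt\alpha$:*

$$\sup_t\left(|F^{\rm C}-F^{*\rm C}|+|F^{\rm IC}-F^{*\rm IC}|\right)\le C\alpha^\epsilon. \tag{11}$$

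*(b) Let $\mu=n/\alpha$ lie in a fixed compact set that contains no nonzero reciprocal vector. Then, uniformly on this set,*

$$F_n^{\rm C}=-\frac{i\lambda}{\sqrt{2\pi}}\sum_{|B|>|\mu|}\ \sum_{t:\,B\sin t=\mu}\frac{B\,v_B\,\rho_B^*(t)}{(B^2-\mu^2)^{1/4}}\;e^{i(nt+B\alpha\cos t)-\frac{i\pi}{4}\mathrm{sgn}(B\cos t)}+O(\alpha^{-1/2+\epsilon}). \tag{12}$$

*The inner sum runs over the two solutions in $[0,2\pi)$.*

*(c) For every $N\ge0$,*

$$\sum_{|n|\ge N}|F_n^{\rm IC}|^2\le C\left(\frac{\alpha}{N+\sqrt\alpha}+\alpha^\epsilon\right). \tag{13}$$

Parts (a) and (b) are proved in Appendix C, and part (c) in Appendix D.

By Eq. (12), each Bragg vector contributes a plateau to $F_n$ whose height does not scale with $\alpha$ and which ends at $n=|B|\alpha$. By Eq. (13), the mean square of $F_n^{\rm IC}$ over $N\le n\le2N$ is at most $C(\alpha/N^2+\alpha^\epsilon/N)$. It therefore vanishes for $N\gg\sqrt\alpha$.

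In particular, take a window $0<\mu_1\le\mu\le\mu_2$ allowed in (b). On this window, Eq. (12) gives the *total* harmonic $F_n$ with root-mean-square error $O(\alpha^{-1/2+\epsilon})$.

### C. Exact disorder average

It remains to calculate $\rho_B^*$. Define $\mathcal D(q,y)=e^{iyp/2}e^{iqx}e^{iyp/2}$ for $q\in(2\pi/L)\mathbb Z$. Acting on plane waves, one checks that

$$e^{i\tau p^2/2}\,\mathcal D(q,y)\,e^{-i\tau p^2/2}=\mathcal D(q,y+q\tau),$$

$$e^{iW}\mathcal D(q,y)e^{-iW}=\sum_{q'}\mathcal D(q',y)\int_0^L\frac{dx}{L}\,e^{i(q-q')x}\,e^{-i[W(x+y/2)-W(x-y/2)]},$$

$$L^{-1}\,\mathrm{Tr}[\mathcal D(q,y)\,n(p)]=\delta_{q0}\,\tilde n(y).$$

Let $t=j\pi+\tau$ with $0\le\tau<\pi$. In Eq. (4), the times $s$ that are followed by exactly $K\ge1$ kicks carry the weight $(1-e^{-\pi\gamma})e^{-\gamma\tau-(K-1)\pi\gamma}$. Times followed by no kick contribute nothing for $B\neq0$. Thus

$$\rho_B^*(t)=(1-e^{-\pi\gamma})\,e^{-\gamma\tau}\sum_{K\ge1}e^{-(K-1)\pi\gamma}A_K. \tag{14}$$

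Here $A_K$ is the averaged expectation of $e^{iBx}$ after $K$ kicks, so $|A_K|\le\rho_0$.

We evolve $e^{iBx}=\mathcal D(B,0)$ backward through these kicks. Each $W_j$ is a sum over independent ions, so the average of the accumulated phase factorizes:

$$A_K=\sum_{q_1,\dots,q_{K-1}}\tilde n(y_K)\int\prod_{l=1}^K\left[\frac{dx_l}{L}\,e^{i(q_{l-1}-q_l)x_l}\right]\prod_a\mathbb E\,e^{-i\lambda\Psi(r_a)}, \tag{15}$$

$$\Psi(r)=\sum_{l=1}^K\left[w_{j+1-l}(x_l+y_l/2-r)-w_{j+1-l}(x_l-y_l/2-r)\right]. \tag{16}$$

Here $q_0=B$, $q_K=0$, $y_1=B\tau$, and $y_{l+1}=y_l+\pi q_l$. The momentum sums converge absolutely because the kick factors are smooth in $x_l$, uniformly in $y_l$. Each remaining average is a one-dimensional Gaussian integral.

Equations (12) and (14)–(16) are our main formulas. They involve no expansion in $\lambda$ or $\sigma$, and the series (14) converges geometrically for every $\gamma>0$.

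The incoherent force follows in the same way. Write $F^{*\rm IC}=-iU\sum_qq\,e^{iq\xi(t)}\langle\delta v_q\,e^{iqx}\rho^*\rangle$. The bracket is given by Eqs. (14)–(16) with $q_0=q$, $y_1=q\tau$, and the product over ions replaced by

$$\frac{\hat u(q)}{L}\sum_b\mathbb E\left[\left(e^{-iqr_b}-\mathbb Ee^{-iqr_b}\right)e^{-i\lambda\Psi(r_b)}\right]\prod_{a\ne b}\mathbb E\,e^{-i\lambda\Psi(r_a)}.$$

### D. Disorder dependence

Keeping only $K=1$ in Eq. (14) causes an error of at most $\rho_0e^{-\gamma(\tau+\pi)}$. This is small when the electrons relax within a half cycle. For $L\to\infty$ the term is

$$A_1=e^{\mp iB\alpha}\,\tilde n(B\tau)\,G_B(B\tau),\qquad G_B(y)=\int_0^{a_0}\frac{dx}{a_0}\,e^{iBx}\prod_a\mathbb E\,e^{-i\lambda\Delta(x-R_a-\delta_a)}. \tag{17}$$

The upper and lower signs refer to even and odd $j$, and
$$\Delta(x)=w(x+y/2)-w(x-y/2),\qquad w(x)=\int u(x\mp\zeta^2/2)\,d\zeta.$$
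For a Fermi sea, $\tilde n(y)=\sin(k_Fy)/\pi y$.

To first order in $\lambda$,

$$G_B=-\frac{2\lambda}{a_0}\,\hat w(-B)\sin\frac{By}{2}\;e^{-\sigma^2B^2/2}+O(\lambda^2). \tag{18}$$

Together with the factor $v_B$ in Eq. (12), this gives the law $e^{-\sigma^2B^2}$ of Ref. [1].

For a strong potential the dependence on $\sigma$ is different. In each factor of Eq. (17), replace $\Delta(z-\delta)$ by $\Delta(z)-\delta\Delta'(z)$. This changes the factor by at most
$$|\lambda|\,\mathbb E\,\delta^2\int_0^1(1-\theta)\,|\Delta''(z-\theta\delta)|\,d\theta.$$
All factors have modulus at most one, so these errors add. Since $\sum_a|\Delta''(x-R_a)|$ is bounded uniformly in $x$ and $y$, we obtain

$$G_B=\int_0^{a_0}\frac{dx}{a_0}\exp\Big[iBx-i\lambda\sum_a\Delta(x-R_a)-\frac{(\lambda\sigma)^2}{2}\sum_a\Delta'(x-R_a)^2\Big]+O(|\lambda|\sigma^2). \tag{19}$$

The constant in this error term does not depend on $\lambda$.

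Suppose that $y\neq0$ and that $u$ has a nonzero moment. Then $\Delta'$ has a nonvanishing power-law tail, so the last sum in Eq. (19) is positive for every $x$. Consequently
$$|G_B|\le e^{-c(\lambda\sigma)^2}+C|\lambda|\sigma^2$$
for some $c=c(y)>0$. For $\lambda\gg1$, the one-kick amplitude is therefore suppressed on the scale $\sigma\sim1/\lambda$, where the Debye-Waller factor is still close to one.

## IV. Discussions

Disorder acts on the coherent harmonics in two steps. The kick first imprints a phase on the Fermi sea, and free motion converts this phase into a density grating $\rho_B^*$. The moving lattice then drives the grating at the instantaneous frequency $B\alpha\sin t$.

The second step involves only the mean potential, so its Debye-Waller factor in $v_B$ is exact at every order. The first step depends exponentially on the random potential and is subject to the dephasing in Eq. (19). Second-order theory assigns the same factor to both steps.

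Result 2 also separates crystals from amorphous solids by a scaling law. Any remaining Bragg order can support plateaus whose length is proportional to $E_0$. At $\sigma=\infty$ these plateaus are absent, and by Eq. (13) no plateau of comparable height extends beyond orders proportional to $\sqrt{E_0}$. This is an upper bound, and we have not proved a matching lower bound.

In ordinary units, the squared kick phase due to a Fourier component $V_B$ is $2\pi m|V_B|^2/(\hbar^2|eE_0B|)$. This is the Landau-Zener exponent of the corresponding gap, and it does not contain $\Omega$. It explains why the ratio of the gap to the photon energy does not limit Result 1.

The strong-field limit requires a kick that is short compared with the kinetic time scale, that is, $|e|E_0\gg\hbar^2B^3/m$. For $a_0=5$ Å and the bare mass, this scale is about $15$ V/Å, far above the fields considered in Ref. [1]. Result 2 is therefore not a quantitative description of atomic lattices at such fields. For a period of $100$ nm and an effective mass of $0.07m$, the scale drops to about $3$ kV/cm. Long-period superlattices and shaken optical lattices are thus the natural settings for it.

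## V. Conclusions

We have extended the theory of the HHC in a randomly displaced lattice beyond second order. Equation (9) bounds the error of the second-order formula in any dimension and shows that a strong field enlarges its range of validity.

In one dimension, Eqs. (11)–(16) give the strong-field current to all orders in the potential and for any disorder. They yield the coherent plateaus explicitly and bound the spectral extent of the incoherent part. The regime $\varphi\gtrsim1$ in higher dimensions remains open, as do electron interactions and more realistic models of relaxation.

## Appendix A: Basic estimates

For a random field $f$, let $\|f\|_m=\langle|f|^m\rangle^{1/m}$. We write $f\prec b$ if $\|\partial^\beta f\|_m\le C_{\beta,m}b$ for every multi-index $\beta$ and every $m<\infty$. This relation is preserved by deterministic shifts. By Hölder's inequality, $f\prec b$ and $g\prec b'$ imply $fg\prec bb'$.

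The symbol $P$ denotes polynomials in $t-s$ whose coefficients are constants of the type $C$. Such factors are integrable against the weight in Eq. (4).

For an operator $D$, let $D(x)=\langle x|D$ and $\|D\|_m=\langle|D(x)|^m\rangle^{1/m}$. Then $\|D\|_2^2=\mathbb E\,\mathrm{Tr}DD^\dagger/|\Lambda|$, which is unitarily invariant. In the finite box the potentials are smooth and bounded, which justifies all differentiations below.

**1. Sums over ions.** Let $Z=\sum_ag(x-r_a)$ and $b^2=\sup_x\sum_a|g(x-R_a)|^2$. The Sobolev embedding in each cell gives $b\le C\|g\|_{H^d(\Lambda)}$.

The terms of $Z$ are independent and bounded by $b$. Their second moments sum to at most $b^2$, because the $\delta_a$ are identically distributed. Bernstein's inequality therefore gives

$$\|Z-\mathbb EZ\|_m\le C_m\|g\|_{H^d(\Lambda)}. \tag{A1}$$

In particular $\delta v\prec1$. Equation (2) gives $\bar v\prec1$.

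**2. Consequence of the Pauli principle.** The following argument uses momentum shells, in the spirit of Ref. [18]. Let $D$ have operator norm at most one, and put $\omega=(1+p^2)^{1/2}$. If $m\ge2$ and $(2M+d)/m>|\beta|+d/2$, then

$$\|p^\beta D\|_m\le C\|\omega^MD\|_2^{2/m}. \tag{A2}$$

To see this, let $D_i$ be $D$ projected from the left onto $2^i\le\omega<2^{i+1}$. This shell contains at most $C2^{id}|\Lambda|$ modes, so
$$|(p^\beta D_i)(x)|\le C2^{i(|\beta|+d/2)}.$$
We also have $\|p^\beta D_i\|_2\le C2^{i(|\beta|-M)}\|\omega^MD\|_2$. Interpolating these two bounds gives
$$\|p^\beta D_i\|_m\le C\,2^{i[|\beta|+d/2-(2M+d)/m]}\,\|\omega^MD\|_2^{2/m},$$
which is summable over $i\ge0$.

**3. Growth of momentum.** Let $X$ have operator norm at most one and solve $i\dot X=(p^2/2+f)X$, with real $f\prec b$. The kinetic term may also be absent. For $M\geq1$, put $Q^2=\sum_{|\beta|\le M}\|p^\beta X\|_2^2$.

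The commutator $[p^\beta,f]$ is a sum of derivatives of $f$ multiplied by powers of $p$ of degree at most $M-1$. Apply Hölder's inequality and Eq. (A2) with $2/m=1-1/(M+d)$. This gives $\dot Q\le CbQ^{2/m}$, and hence

$$Q(t)^{1/(M+d)}\le Q(s)^{1/(M+d)}+Cb\,(t-s). \tag{A3}$$

For the true evolution, $b=|U|$. Combining Eqs. (A2) and (A3) gives, with a constant $c$,

$$\|\omega^MX\|_2\le P(1+|U|)^{M+d},\qquad\|X\|_4\le P(1+|U|)^c. \tag{A4}$$

A kick $e^{-iW}$ with $W\prec1$ is an evolution for unit time without the kinetic term. There are at most $1+(t-s)/\pi$ kicks, so

$$\|p^\beta X^*\|_m\le P\qquad\text{for all }\beta\text{ and }m<\infty. \tag{A5}$$

**4. Interpolation.** For $f\prec1$ and any small $\theta>0$, Hölder's inequality gives

$$\langle|f|\,|D(x)|^2\rangle\le C_\theta\|D\|_2^{2-2\theta}\|D\|_4^{2\theta}. \tag{A6}$$

## Appendix B: Remainder of the second-order formula

**1. Size of the accumulated phase.** Put $\Phi(t)=\int_s^tV(x+\xi(t'))\,dt'$. Van der Corput's lemma [19] gives

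$$\left|\int_s^te^{iq\cdot\xi(t')}dt'\right|\le P\,(1+|q\cdot\boldsymbol\alpha|)^{-1/2}.$$

For generic polarization, summing over $B$ yields $\mathbb E\Phi\prec P|U|(1+\alpha)^{-1/2}$.

For the fluctuating part we use Eq. (A1). The squared Sobolev norms of the single-ion integral are bounded by $PU^2$ times

$$\frac1{|\Lambda|}\sum_q\frac{(1+q^2)^M|\hat u(q)|^2}{1+|q\cdot\boldsymbol\alpha|}\le C\int\frac{(1+|q|)^{-d-1}\,d^dq}{1+|q\cdot\boldsymbol\alpha|}\le C\,\frac{\ln(2+\alpha)}{1+\alpha}.$$

The sum can be compared with the integral because $\alpha/L\le1$. Thus $\Phi\prec P\varphi$. For nongeneric polarization this follows directly from $v\prec1$.

**2. Expansion in the phase.** The operator $\tilde X=e^{i\Phi}X$ has the same density as $X$. It evolves with $(p-\nabla\Phi)^2/2=p^2/2+h$, where

$$h=h_1+h_2,\qquad h_1=-\tfrac12(p\cdot\nabla\Phi+\nabla\Phi\cdot p),\qquad h_2=\tfrac12|\nabla\Phi|^2. \tag{B1}$$

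Write $\tilde X=X_0+X_1+X_2$, with

$$X_0=e^{-i(t-s)p^2/2}\sqrt{n(p)},\qquad X_1=-i\int_s^te^{-i(t-t')p^2/2}\,h_1X_0(t')\,dt'.$$

The symbol $e^{-i\tau p^2/2}(1+p^2)^{-d}$ has $H^d(\mathbb R^d)$ norm at most $C(1+\tau)^d$. The $L^1$ norm of its convolution kernel therefore obeys the same bound. By Young's inequality, free evolution preserves the relation $\prec$ up to a factor $P$.

Apply this to each plane wave in the support of $n_k$, and sum over $k$ with Minkowski's inequality. The result is $\|p^\beta X_1\|_m\le P\varphi$ for all $\beta$ and $m$.

The remainder starts from zero and satisfies
$$i\dot X_2=(p^2/2+h)X_2+h_2X_0+hX_1.$$
Unitarity then gives $\|X_2\|_2\le P\varphi^2$. Equation (A4) gives $\|X_2\|_4\le P(1+|U|)^c$.

**3. The density.** We have $|\tilde X(x)|^2=\rho_0+2\,\mathrm{Re}\,X_0(x)X_1(x)^\dagger+R$, where
$$|R|\le2\sqrt{\rho_0}\,|X_2(x)|+2|X_1(x)|^2+2|X_2(x)|^2.$$
The constant $\rho_0$ exerts no force. The next term is the part linear in $U$, which produces Eq. (7).

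For $f\prec1$, Eq. (A6) with small $\theta$ gives
$$\langle|f||R|\rangle\le P\varphi^2+P\varphi^{4-4\theta}(1+|U|)^{2c\theta}\le P\varphi^2(1+|U|)^\epsilon.$$
Choose $f=\nabla\bar v(x+\xi)$ or $f=\nabla\delta v(x+\xi)$, multiply by $|U|$, and integrate over $s$. This proves Result 1.

## Appendix C: Reduction to kicks and the coherent plateau

**1. The phase between kicks.** Since $\int u=0$, the function $u$ has a Schwartz antiderivative. Hence $v=Y'$ with $Y\prec1$ by Eq. (A1).

Consider the turning time $t=0$; the others are treated in the same way. For $0\le t\le\pi/2$, the substitution $z=\alpha(1-\cos t')$ gives

$$T(t)\equiv U\int_t^{\pi/2}v(x+\alpha\cos t')\,dt'=\lambda\int_{\alpha(1-\cos t)}^\alpha\frac{v(x+\alpha-z)}{\sqrt{z(2-z/\alpha)}}\,dz.$$

The kernel is decreasing and at most $z^{-1/2}$. We estimate the range $z<1$ directly and integrate by parts on $z\geq1$ using $v=Y'$. Since $1-\cos t\ge\frac12\sin^2t$, we find

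$$T(t)\prec b(t)\equiv(1+\sqrt\alpha\,|\sin t|)^{-1}.$$

The kick $W_0/2$ is the same integral over $(0,\infty)$ with the kernel $(2z)^{-1/2}$, so $W_0\prec1$.

Now compare the two kernels, extending the first by zero beyond $z=\alpha$. Their difference increases from $0$ to $O(\alpha^{-1/2})$ on $(0,\alpha)$, and it equals $-(2z)^{-1/2}$ for $z>\alpha$. Its total variation is thus $O(\alpha^{-1/2})$. Another integration by parts gives $2T(0)-W_0\prec\alpha^{-1/2}$.

Define
$$\Theta(t)=\Phi(t)-\sum_{s<j\pi\le t}W_j.$$
It consists of one term of type $\pm T$ at each endpoint and one difference of type $2T(0)-W_0$ per kick. Because $b\ge\frac12\alpha^{-1/2}$, it follows that

$$\Theta(t)\prec P\,[b(s)+b(t)]. \tag{C1}$$

**2. Comparison of the densities.** Now let $\tilde X=e^{i\Theta}X$. It starts from $\sqrt{n(p)}$ and receives exactly the kicks $e^{-iW_j}$. Between kicks it evolves with $p^2/2+h$, where $h$ is Eq. (B1) with $\Theta$ in place of $\Phi$.

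For $D=\tilde X-X^*$, Duhamel's formula and Eqs. (A5) and (C1) give

$$\|D\|_2\le\int_s^t\|hX^*\|_2\,dt'\le P\kappa(s),\qquad\kappa(s)=b(s)+\alpha^{-1/2}\ln\alpha. \tag{C2}$$

Here we used $\int_0^\pi b\,dt\le C\alpha^{-1/2}\ln\alpha$. For the same reason,

$$\int_{-\infty}^te^{-\gamma(t-s)}P\kappa(s)\,ds\le C\alpha^{-1/2}\ln\alpha. \tag{C3}$$

The densities of $X$ and $X^*$ differ by at most $2|X^*(x)||D(x)|+|D(x)|^2$. Also $\|D\|_4\le P\alpha^c$ by Eqs. (A4) and (A5). For $f\prec1$, Eqs. (A6) and (C2) bound the difference, weighted with $|f|$, by $P\alpha^\epsilon\kappa(s)$. Integrating over $s$ gives

$$\langle|f|\,|\rho-\rho^*|\rangle\le C\alpha^{-1/2+\epsilon}. \tag{C4}$$

Multiplying by $|U|$ proves Eq. (11). The choice $f=1$ gives $|\rho_B-\rho_B^*|\le C\alpha^{-1/2+\epsilon}$ for all $B$.

**3. Time derivative of the grating.** Equation (4) implies the continuity equation

$$\partial_t\rho+\partial_xJ=-\gamma(\rho-\rho_0), \tag{C5}$$

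where $J$ is the weighted $s$-integral of $\mathrm{Re}\,(pX)(x)X(x)^\dagger$. From $pX=e^{-i\Theta}(p-\Theta')\tilde X$ we get

$$\langle|(pX)(x)|\,|X(x)|\rangle\le\sqrt{\rho_0}\,\big(\|pX^*\|_2+\|pD\|_2\big)+\langle|\Theta'|\,|X(x)|^2\rangle.$$

The first and last terms are at most $P\alpha^\epsilon$ by Eqs. (A4)–(A6).

For the middle term, apply Eq. (A3) also to the multiplication by $e^{i\Theta}$. This gives $\|p^MD\|_2\le P\alpha^{(M+1)/2}$, and so
$$\|pD\|_2\le\|D\|_2^{1-1/M}\|p^MD\|_2^{1/M}\le P\,\kappa(s)^{1-1/M}\,\alpha^{(1+1/M)/2}.$$
By Hölder's inequality and Eq. (C3), the weighted $s$-integral of this bound is at most $C\alpha^{1/M}\ln\alpha$. Taking $M$ large, we obtain $\langle|J|\rangle\le C\alpha^\epsilon$. Hence, for $B\ne0$,

$$|\dot\rho_B|\le C|B|\alpha^\epsilon. \tag{C6}$$

**4. Stationary phase.** By Eq. (6), $F_n^{\rm C}$ is a sum of integrals $\int_0^{2\pi}e^{i\alpha S}\rho_B\,dt$ with $S=\mu t+B\cos t$.

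For $0<|B|<|\mu|$ there is no stationary point. One integration by parts with Eq. (C6) gives $O(\alpha^{-1+\epsilon})$.

For $|B|>|\mu|$, the assumption on $\mu$ keeps $|\mu/B|$ uniformly below one. There are two nondegenerate stationary points $t_i$, with $|S''(t_i)|=(B^2-\mu^2)^{1/2}$. Separate them with a smooth partition of unity, and write
$$\rho_B(t)=\rho_B(t_i)+[\rho_B(t)-\rho_B(t_i)].$$

The first term gives the usual stationary-phase contribution [19], with error $O(\alpha^{-1})$.

For the second term, the interval $|t-t_i|<1/\alpha$ contributes $O(|B|\alpha^{-2+\epsilon})$. Outside this interval, the quotient $[\rho_B(t)-\rho_B(t_i)]/S'$ is $O(\alpha^\epsilon)$, and its derivative is $O(\alpha^\epsilon/|t-t_i|)$. Integration by parts then gives $O(\alpha^{-1+\epsilon}\ln\alpha)$.

Finally, multiply by $-iUBv_B/2\pi$ and sum over $B$, using the rapid decay of $v_B$. Replacing $\rho_B(t_i)$ by $\rho_B^*(t_i)$ with Eq. (C4) proves Eq. (12).

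## Appendix D: Bound on the incoherent harmonics

By Eq. (11) and Parseval's identity, it suffices to treat $F^{*\rm IC}(t)=-U\,\Gamma(\alpha\cos t,t)$, where
$$\Gamma(z,t)=\langle\delta v'(x+z)\,\rho^*(x,t)\rangle.$$

For any random field $f$, the Cauchy-Schwarz inequality in each Fourier mode and Eq. (2) give

$$\int_0^L\big|\langle\partial^l\delta v(x+z)\,f(x)\rangle\big|^2dz\le L\sup_q\left(q^{2l}\,\mathbb E|\delta v_q|^2\right)\|f\|_2^2\le C\|f\|_2^2. \tag{D1}$$

The integrand is also bounded pointwise by $C\|f\|_2^2$.

Kicks do not change the density, so $\rho^*$ is continuous in time and satisfies Eq. (C5) with its own current $J^*$. Equation (A5) gives $\|\rho^*\|_2+\|J^*\|_2\le C$. Moreover,
$$\partial_t\Gamma=\langle\delta v''(x+z)\,J^*\rangle-\gamma\Gamma.$$

Put $g(z)=\sup_t(|\Gamma|^2+|\partial_z\Gamma|^2)$. For a periodic function $f(t)$ we have $\sup_t|f|^2\le C\int_0^{2\pi}(|f|^2+|\dot f|^2)\,dt$. Applying this to $\Gamma$ and $\partial_z\Gamma$ and using Eq. (D1), we find

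$$\int_0^Lg\,dz\le C,\qquad g\le C,\qquad|\partial_t\Gamma|\le C.$$

Now change variables to $z=\alpha\cos t$, recalling that $2\alpha\le L$. For $0<\ell\le1$ and one period in $t$,

$$\int_{|\sin t|\ge\ell/2}g(\alpha\cos t)\,dt\le\frac{C}{\alpha\ell},\qquad\int_{|\sin t|\le\ell}\alpha^2\sin^2t\;g(\alpha\cos t)\,dt\le C\alpha\ell. \tag{D2}$$

Write $f(t)=\Gamma(\alpha\cos t,t)$. The choice $\ell=\alpha^{-1/2}$, together with $g\le C$ on the remaining interval, gives $\int|f|^2dt\le C\alpha^{-1/2}$. Multiplication by $U^2\le C\alpha$ proves Eq. (13) for $N\le\sqrt\alpha$.

For $\sqrt\alpha\le N\le\alpha$, take $\ell=N/\alpha$. Choose a cutoff $0\le\chi\le1$ that equals one for $|\sin t|\le\ell/2$, vanishes for $|\sin t|\ge\ell$, and satisfies $|\dot\chi|\le C/\ell$. Equation (D2) gives

$$\int|(1-\chi)f|^2\,dt\le\frac CN,\qquad\int\Big|\frac{d(\chi f)}{dt}\Big|^2dt\le C\Big(N+1+\frac{\alpha^2}{N^3}\Big)\le CN.$$

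By Parseval's identity, each of the two pieces of $f$ contributes at most $C/N$ to $\sum_{|n|\ge N}|f_n|^2$. Multiplying by $U^2$ proves Eq. (13) in this range. For $N>\alpha$, Eq. (13) follows from the case $N=\alpha$.

## References

1. K. Chinzei and T. N. Ikeda, *Disorder Effects on the Origin of High-Order Harmonic Generation in Solids*, arXiv:1905.05205.
2. S. Ghimire et al., Nat. Phys. **7**, 138 (2011).
3. Y. S. You et al., Nat. Commun. **8**, 724 (2017).
4. D. N. Purschke et al., arXiv:2511.14678 and arXiv:2611.17516.
5. S. Mokhtari et al., arXiv:2604.07543.
6. G. Orlando, C.-M. Wang, T.-S. Ho, and S.-I. Chu, J. Opt. Soc. Am. B **35**, 680 (2018).
7. A.-W. Zeng and X.-B. Bian, Phys. Rev. Lett. **124**, 203901 (2020).
8. S. His, C. Lévêque, J. Caillat, R. Taïeb, and J. Dubois, arXiv:2605.21223.
9. A. Yamada and K. Yabana, arXiv:2607.17109.
10. T. Higuchi, M. I. Stockman, and P. Hommelhoff, Phys. Rev. Lett. **113**, 213901 (2014).
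11. A. V. Flegel, L.-W. Pi, and M. V. Frolov, arXiv:2512.24496.
12. V. P. Silin, Sov. Phys. JETP **20**, 1510 (1965); H. Haberland, M. Bonitz, and D. Kremp, Phys. Rev. E **64**, 026405 (2001).
13. S. Hüller and J. Meyer-ter-Vehn, Phys. Rev. A **48**, 3906 (1993).
14. R. Graham, M. Schlautmann, and P. Zoller, Phys. Rev. A **45**, R19 (1992); F. L. Moore et al., Phys. Rev. Lett. **73**, 2974 (1994).
15. S. Nimmrichter and K. Hornberger, Phys. Rev. A **78**, 023612 (2008).
16. A. B. Rechester and R. B. White, Phys. Rev. Lett. **44**, 1586 (1980).
17. W. C. Henneberger, Phys. Rev. Lett. **21**, 838 (1968).
18. M. Rumin, Duke Math. J. **160**, 567 (2011).
19. E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. VIII.
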